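\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\FF{\mathcal{F}}
\def\n{\mathbf{n}}
\def\bfb{\mathbf{b}}
\def\eps{\varepsilon}
\def\ol{\overline}
\def\wh{\widehat}
\DeclareMathOperator{\dv}{div}

\title{\bf Stationary distributions for diffusions\\ with inert drift: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bass, Burdzy, Chen and Hairer showed that reflecting Brownian motion
with inert drift has exactly one stationary distribution, the product of
a uniform law and a Gaussian law. We give a short proof. A single
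inequality, obtained by reversing time in Girsanov's formula, yields
non-explosion, stationarity and uniqueness. The proof covers Lipschitz
domains and variable diffusion coefficients. It also covers non-constant
symmetrizing densities, provided one term is added to the equation for
the drift. We show that the product formula fails without that term.
\end{abstract}

\section{Introduction}

Knight \cite{K} introduced a one-dimensional model of a Brownian particle
pushing against an inert one, and White \cite{W} extended it to higher
dimensions. Simulations in \cite{BHP} indicated that the multidimensional
process has a stationary distribution of product form. Bass, Burdzy, Chen
and Hairer \cite{BBCH} proved this, identified the two factors, and
showed that there is no other stationary distribution. The purpose of
this note is to give a short proof of their theorem.

The idea can be seen in the simplest case,
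\[
 dX_t=dB_t+\n(X_t)\,dL_t+K_t\,dt,\qquad dK_t=\n(X_t)\,dL_t .
\]
Here $X$ stays in the closure of a bounded domain $D$, $\n$ is the inward
unit normal, and $L$ is the boundary local time. Multiply the Girsanov
density of this process, relative to reflecting Brownian motion without
drift, by the Gaussian weight $e^{-|K_0|^2}$. The result is
\[
 \exp\Big(-\tfrac12|K_0|^2-\tfrac12|K_t|^2+\int_0^tK_s\cdot dX_s
 -\tfrac12\int_0^t|K_s|^2\,ds\Big).
\]
This expression is unchanged when time is reversed and $K$ is replaced by
$-K$, and that symmetry is the reason for the product form.

We work in the following generality. Let $D\subset\R^d$ be a bounded
Lipschitz domain. Let $\rho$ be a strictly positive $C^2$ function on
$\ol D$, and $A=(a_{ij})$ a $C^2$ function on $\ol D$ whose values are
symmetric positive definite matrices. Put $\sigma=A^{1/2}$, and let
$\bfb$ have components $b_k=\frac1{2\rho}\sum_i\partial_i(\rho a_{ik})$.
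Fix a constant symmetric positive definite matrix $\Gamma$. The
reflecting diffusion with inert drift takes values in
$E=\ol D\times\R^d$ and satisfies
\begin{equation}\label{sde}
\begin{cases}
 dX_t=\sigma(X_t)\,dB_t+\bfb(X_t)\,dt+(A\n)(X_t)\,dL_t+K_t\,dt,\\[2pt]
 dK_t=\Gamma\n(X_t)\,dL_t+\frac12\Gamma\nabla\log\rho(X_t)\,dt,
\end{cases}
\end{equation}
where $L$ is continuous, non-decreasing, and grows only on
$\{t:X_t\in\partial D\}$. Define probability measures by
\begin{equation}\label{pi}
 m(dx)=c_1\mathbf 1_D(x)\rho(x)\,dx,\qquad
 g(y)=c_2\,e^{-(\Gamma^{-1}y,y)},\qquad
 \pi(dx,dy)=m(dx)\,g(y)\,dy .
\end{equation}
Our main result, Theorems \ref{T:stat} and \ref{T:uniq} below, is that
\emph{$\pi$ is the unique stationary distribution for \eqref{sde}}. As in
\cite{BBCH}, the solution is constructed by a Girsanov transform, and it
is the only weak solution when $D$ is $C^2$.

For constant $\rho$, this contains Theorem 5.2 of \cite{BBCH}
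(stationarity, for Lipschitz $D$ and general $A$) and Theorem 6.2 there
(uniqueness, for $C^2$ domains and $A=I$). Uniqueness for general $A$ is
part of a question left open in that paper. All theorem numbers refer to
the arXiv version of April 2008. That version states both theorems for
non-constant $\rho$ as well, but without the last term in \eqref{sde}. In
that form they are false for every non-constant $\rho$; see Remark
\ref{R:rho}. We prove them with the term restored. We claim no priority
for noticing the problem: the abstract of the journal version states the
product formula for reflecting Brownian motion, with a uniform first
factor.

In \cite{BBCH}, non-explosion is proved by a pathwise analysis near the
boundary. Stationarity is proved first for smooth potentials, through a
martingale problem, and then carried over to the reflecting case by weak
convergence. Uniqueness is deduced from Harris irreducibility, whose proof
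uses a support theorem, excursion theory and a coupling. We know of no
other proof of the theorem. Here all three parts come from one inequality,
proved in Section \ref{S:rev}. Section \ref{S:ex} derives non-explosion
and stationarity from it. Section \ref{S:un} applies it to a slightly
smoothed version of an arbitrary stationary distribution, and then
identifies that distribution with two families of test functions. We use
no result of \cite{BBCH}. We do not reprove its theorems on pathwise
uniqueness, smooth potentials or Harris irreducibility, none of which is
needed.

Several ideas are borrowed. The Girsanov construction comes from
\cite{BBCH}, as does the use of the Gaussian marginal to exclude
explosion, which appears there for smooth potentials. Splitting a
stochastic integral into parts that are even and odd under time reversal
goes back to Lyons and Zheng \cite{LZ}. It is applied to Girsanov
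densities in \cite{F} and \cite{LS}. Reversibility up to a change of sign
is known as Yaglom reversibility, and is used for self-repelling
diffusions in \cite{HTV}. Lemma \ref{L:mean} is an entropy estimate of
Donsker--Varadhan type \cite{DV}. The plan of Section \ref{S:un}, in which
such an estimate handles the noisy variable and the rest of the dynamics
determines the other one, follows \cite{FFL}. Mollifying an unknown
invariant measure is a device used in \cite{BR}. Other models with inert
drift or self-repulsion and product-form stationary laws are studied in
\cite{BW,BKS,BG,BBD,BBE}.

\section{Time reversal}\label{S:rev}

This section deals with the process without inert drift. Let $(X,\P_x)$
be the symmetric reflecting diffusion on $\ol D$, whose Dirichlet form in
$L^2(m)$ is $\frac12\int_DA\nabla f\cdot\nabla f\,dm$ with domain
$W^{1,2}(D)$. Besides standard stochastic calculus, we need only the
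following classical facts.

\begin{itemize}
\item[(a)] $X$ is a conservative diffusion, defined for every starting
point $x\in\ol D$, and $\P_x(X_t\in\cdot)\ll m$ for all $t>0$.
\item[(b)] Under every $\P_x$,
\begin{equation}\label{ref}
 dX_t=\sigma(X_t)\,dB_t+\bfb(X_t)\,dt+(A\n)(X_t)\,dL_t,
\end{equation}
where $B$ is a Brownian motion and the boundary local time $L$ is a
positive continuous additive functional of $X$.
\item[(c)] Under $\P_m$, the processes $(X_{t-s},L_t-L_{t-s})_{s\le t}$
and $(X_s,L_s)_{s\le t}$ have the same law.
\item[(d)] If $D$ is $C^2$, then uniqueness in law holds for \eqref{ref}.
\end{itemize}
For (a) and (b), apply \cite{FT} to the matrix $\rho A$, change time by
$\rho$, and use \cite[Theorem 4.2.4]{FOT}; see also \cite{BH,C}. Fact (c)
holds because $X$ is $m$-symmetric and $L$ is a limit in probability of
functionals $\int_0^\cdot f_k(X_s)\,ds$; see \cite[Section 5.1]{FOT}. Fact
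(d) is in \cite{SV}.

Define $K$ from $(X,L)$ by the second line of \eqref{sde}, and write
$Y=(X,K)$. This is a Markov process on $E$. We denote its law started at
$(x,y)$ by $\P_{x,y}$, and its law with initial measure $\mu$ by $\P_\mu$.
Under these measures the motion of $X$ does not depend on $K_0$. For a
$C^2$ vector field $F:E\to\R^d$, put
\begin{align*}
 M^F_t&=\exp\Big(\int_0^t(\sigma^{-1}F)(Y_s)\cdot dB_s
        -\frac12\int_0^t|\sigma^{-1}F|^2(Y_s)\,ds\Big),\\
 J^F_t&=\int_0^t\frac{\dv_x(\rho F)}{\rho}(Y_s)\,ds
        +2\int_0^tF(Y_s)\cdot\n(X_s)\,dL_s .
\end{align*}
The process $M^F$ is a positive local martingale, so $\E_{x,y}M^F_t\le1$.
The functional $J^F$ is linear in $F$. Let $\kappa(x,y)=y$. By the
definition of $K$ we have $J^\kappa_t=2\int_0^t\Gamma^{-1}K_s\cdot dK_s$,
that is,
\begin{equation}\label{gauss}
 g(K_0)=g(K_t)\,e^{J^\kappa_t}.
\end{equation}

\begin{lemma}\label{L:key}
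For every $C^2$ vector field $F:E\to\R^d$, every Borel function $h\ge0$
on $E$ and every $t>0$,
\begin{equation}\label{key}
 \E_\pi\big[M^{\kappa+F}_t\,e^{J^F_t}\,h(Y_t)\big]\le\int_E h\,d\pi .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda(dx,dy)=m(dx)\,dy$, and for $s\le t$ put
\[
 \wh X_s=X_{t-s},\qquad \wh L_s=L_t-L_{t-s},\qquad \wh K_s=-K_{t-s}.
\]
These processes again satisfy the second line of \eqref{sde}. Moreover,
$\wh K_0$ differs from $-K_0$ by a function of $(X,L)$. By (c) and the
invariance of Lebesgue measure under translations and reflections, the map
$(X,K,L)\mapsto(\wh X,\wh K,\wh L)$ preserves $\P_\lambda$.

Let $G=\kappa+F$ and $H=A^{-1}G$. Since $K$ has finite variation and
\[
 H\cdot\bfb+\frac12\sum_{i,j}a_{ij}\,\partial_{x_i}H_j
 =\frac{\dv_x(\rho G)}{2\rho},
\]
equation \eqref{ref} shows that the Stratonovich integral
$S^G_t=\int_0^tH(Y_s)\circ dX_s$ equals
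$\int_0^t(\sigma^{-1}G)(Y_s)\cdot dB_s+\frac12J^G_t$. Hence
\begin{equation}\label{split}
 \log M^G_t=S^G_t-\frac12J^G_t-\frac12\int_0^t|\sigma^{-1}G|^2(Y_s)\,ds .
\end{equation}
The integral $S^G_t$ is the limit of trapezoidal sums over uniform
partitions of $[0,t]$, in $\P_\pi$-probability and therefore
$\P_\lambda$-a.e.\ along a subsequence. So every term in \eqref{split} is
a function of the path $(X,K,L)$ and can be evaluated on the reversed
path. We indicate this by a hat.

Let $G^*(x,y)=-G(x,-y)$, so that $G^*(\wh X_s,\wh K_s)=-G(Y_{t-s})$.
Reversal also changes the sign of the increments of $X$ in the trapezoidal
sums, but not the sign of $ds$ or $dL_s$. Thus $\wh S^{G^*}_t=S^G_t$ and
$\wh J^{G^*}_t=-J^G_t$, while the last term of \eqref{split} is unchanged.
It follows that
\[
 \wh M^{G^*}_t=M^G_t\,e^{J^G_t}.
\]
Using \eqref{gauss}, then reversal, and finally $\E_{x,y}M^{G^*}_t\le1$,
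we obtain
\begin{align*}
 \E_\pi\big[M^G_te^{J^F_t}h(Y_t)\big]
 &=\E_\lambda\big[M^G_te^{J^G_t}\,g(K_t)\,h(X_t,K_t)\big]\\
 &=\E_\lambda\big[M^{G^*}_t\,g(-K_0)\,h(X_0,-K_0)\big]
 \le\int_Eh\,d\pi. \qedhere
\end{align*}
\end{proof}

\section{Weak existence and stationarity}\label{S:ex}

We now construct the solution to \eqref{sde}, using only the case $F=0$ of
Lemma \ref{L:key}. Write $M=M^\kappa$ and
$W_t=B_t-\int_0^t\sigma^{-1}(X_s)K_s\,ds$. Observe that replacing the
drift $K_s$ by $K_s+U_s$ in the definition of $M_t$ multiplies $M_t$ by
\begin{equation}\label{ratio}
 \exp\Big(\int_0^t\sigma^{-1}(X_s)U_s\cdot dW_s
 -\frac12\int_0^t|\sigma^{-1}(X_s)U_s|^2\,ds\Big).
\end{equation}

\begin{theorem}\label{T:ex}
For every $(x,y)\in E$, the process $M$ is a $\P_{x,y}$-martingale. Under
the measures given by $d\Q_{x,y}=M_t\,d\P_{x,y}$ on $\FF_t$, the process
$Y$ is Markov and solves \eqref{sde} for all times, with $W$ as the
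driving Brownian motion. If $D$ is $C^2$, it is the only weak solution.
\end{theorem}

\begin{proof}
Let $T_n=\inf\{t:\int_0^t|K_s|^2ds\ge n\}$. By Novikov's criterion,
$M_{\cdot\wedge T_n}$ is a martingale. Lemma \ref{L:key} with $F=0$ and
$h(x,y)=|y|^2$ gives
\[
 n\,\E_\pi[M_{T_n};T_n\le t]
 \le\E_\pi\Big[M_{t\wedge T_n}\int_0^{t\wedge T_n}|K_s|^2ds\Big]
 =\int_0^t\E_\pi\big[M_s|K_s|^2;s<T_n\big]\,ds
 \le t\int_E|y|^2d\pi .
\]
So $\E_\pi M_t\ge1-\E_\pi[M_{T_n};T_n\le t]\to1$ as $n\to\infty$. Hence
$M$ is a $\P_{x,y}$-martingale for $\pi$-a.e.\ $(x,y)$.

Fix such a point. Changing $y$ multiplies $M$ by \eqref{ratio} with $U$
constant, and this factor is a $\Q_{x,y}$-martingale by Novikov's
criterion. Thus $M$ is a $\P_{x,y}$-martingale for $m$-a.e.\ $x$ and all
$y$. For arbitrary $(x,y)$ and $0<s<t$, fact (a) and the Markov property
now give $\E_{x,y}M_t=\E_{x,y}M_s$. Letting $s\to0$ and using Fatou's
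lemma, we get $\E_{x,y}M_t=1$.

Girsanov's theorem gives \eqref{sde}. The Markov property holds because
$M$ is a multiplicative functional of $Y$. Finally, suppose that $D$ is
$C^2$ and take any weak solution. Stop it when $|K|$ first exceeds $n$,
and remove the bounded drift $K$ by Girsanov's theorem. By (d), the
resulting law agrees with $\P_{x,y}$ up to the stopping time, so the
original law agrees with $\Q_{x,y}$ up to that time. Now let $n\to\infty$.
\end{proof}

\begin{theorem}\label{T:stat}
The measure $\pi$ in \eqref{pi} is a stationary distribution for
\eqref{sde}.
\end{theorem}

\begin{proof}
Lemma \ref{L:key} with $F=0$ says that $\Q_\pi(Y_t\in\cdot)\le\pi$. Both
sides are probability measures, so they are equal.
\end{proof}

\begin{remark}\label{R:rho}
The last term in \eqref{sde} cannot be dropped. Suppose that $\pi$ is
stationary for the equation with $dK_t=\Gamma\n(X_t)\,dL_t$. For
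$u\in C_c^\infty(D\times\R^d)$, It\^o's formula and integration by parts
give
\[
 0=\int_E\Big(\frac{\dv_x(\rho A\nabla_xu)}{2\rho}+y\cdot\nabla_xu\Big)d\pi
  =-\int_Eu\;y\cdot\nabla\log\rho\;d\pi .
\]
As $u$ is arbitrary, $\rho$ is constant. For a concrete example, take
$A=I$ and $\rho(x)=e^{2v\cdot x}$. Without the last term, $(X,K+v)$ solves
the equation with $\rho\equiv1$, so in equilibrium $X$ is uniform and $K$
has mean $-v$. The term is present in the smooth model of
\cite[Section 4]{BBCH}, where $dK=-\frac12\Gamma\nabla V\,dt$. It is lost
in Section 5 there, where that model is applied with $V=V_n-\log\rho$ but
only $\nabla V_n$ is kept in the equation for $K$.
\end{remark}

\section{Uniqueness of the stationary distribution}\label{S:un}

In this section $\mu$ is an arbitrary stationary distribution for
\eqref{sde}. We do not know in advance that it has a density, so we smooth
it in the second variable.

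Let $\eps>0$. Adjoin to $\FF_0$ an independent centered Gaussian vector
$\xi$ with covariance $\eps^2I$. Write $\P$ and $\Q$ for the corresponding
extensions of $\P_\mu$ and $\Q_\mu$. Then $d\Q=M_1\,d\P$ on $\FF_1$, and
$\xi$ is independent of $Y$ under both measures. Put
\[
 K'_t=K_t+\xi,\qquad Y'_t=(X_t,K'_t),
\]
and let $\mu_\eps$ be the law of $Y'_0$. A prime on a functional means
that it is evaluated along $Y'$. We will use three properties of $Y'$.
\begin{itemize}
\item[(i)] Under $\P$, the process $Y'$ has law $\P_{\mu_\eps}$, because
the motion of $X$ does not depend on $K_0$.
\item[(ii)] Under $\Q$, the variable $Y'_t$ has law $\mu_\eps$ for every
$t$, because $\mu$ is stationary.
\item[(iii)] $\mu_\eps$ has a density $h$ with respect to $\pi$. Indeed,
$\xi$ has a density, and the first marginal of $\mu$ is
$\Q(X_1\in\cdot)\ll\P(X_1\in\cdot)\ll m$, by (a).
\end{itemize}

\begin{lemma}\label{L:mean}
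There is a constant $c$, depending only on $A$ and $d$, such that for
every bounded $C^2$ vector field $F$ the variable $J'=(J^F_1)'$ is
$\Q$-integrable and
\[
 |\E_\Q J'|\le c\,\eps\,(1+\|F\|_\infty^2).
\]
\end{lemma}

\begin{proof}
By (ii) and (iii), $0<h(Y'_t)<\infty$ almost surely for each $t$. Put
\[
 R=\log\frac{(M^{\kappa+F}_1)'}{M_1},\qquad
 \Delta=\log h(Y'_1)-\log h(Y'_0).
\]
By (i) and Lemma \ref{L:key},
\[
 \E_\Q\,e^{R+J'+\Delta}
 =\E_{\mu_\eps}\Big[M^{\kappa+F}_1e^{J^F_1}\frac{h(Y_1)}{h(Y_0)}\Big]
 \le\E_\pi\big[M^{\kappa+F}_1e^{J^F_1}h(Y_1)\big]\le1 .
\]
The variable $e^R$ is given by \eqref{ratio} with $U_s=\xi+F(Y'_s)$, and
$W$ is a $\Q$-Brownian motion. So $R$ is $\Q$-integrable and
$-\E_\Q R\le c(\eps^2+\|F\|_\infty^2)$. Since $z\le e^z-1$, it follows
that $(J'+\Delta)^+$ is integrable and
\begin{equation}\label{jensen}
 \E_\Q[J'+\Delta]\le c\,(\eps^2+\|F\|_\infty^2).
\end{equation}

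Taking $F=0$ shows that $\Delta^+$ is integrable. By (ii), the variables
$Z_j=\log h(Y'_j)$, $j=0,1$, have the same law under $\Q$. Hence
$\Q(Z_0\le r<Z_1)=\Q(Z_1\le r<Z_0)$ for every $r\in\R$, and integration
over $r$ gives $\E_\Q\Delta^+=\E_\Q\Delta^-$. So $\Delta$ is integrable
with mean zero and may be deleted from \eqref{jensen}. Now apply
\eqref{jensen} to $\eps F$ and to $-\eps F$, and divide by $\eps$.
\end{proof}

\begin{theorem}\label{T:uniq}
The measure $\pi$ in \eqref{pi} is the only stationary distribution for
\eqref{sde}.
\end{theorem}

\begin{proof}
Let $\nu$ be the second marginal of $\mu$. Below,
$\psi\in C_c^\infty(\R^d)$ is arbitrary and $e_1,\dots,e_d$ is the standard
basis of $\R^d$. Note that $\mu_\eps\to\mu$ weakly as $\eps\to0$.

\medskip\noindent
\emph{Step 1: $\mu=m\otimes\nu$.}
Take $F(x,y)=\rho(x)^{-1}\varphi(x)\psi(y)e_i$ with
$\varphi\in C_c^\infty(D)$. The local time term in $J'$ vanishes, so (ii)
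gives $\E_\Q J'=\int\rho^{-1}(\partial_i\varphi)\,\psi\,d\mu_\eps$. Letting
$\eps\to0$ in Lemma \ref{L:mean}, we find
\[
 \int_E\partial_i\varphi(x)\,\rho(x)^{-1}\psi(y)\,\mu(dx,dy)=0 .
\]
Thus the signed measure $\rho(x)^{-1}\int_{\R^d}\psi(y)\,\mu(dx,dy)$ has
zero distributional gradient in the connected open set $D$, and is a
multiple of Lebesgue measure there. The first marginal of $\mu$ does not
charge $\partial D$, as we saw in (iii). Comparing total masses gives
$\int_{\R^d}\psi(y)\,\mu(dx,dy)=\big(\int\psi\,d\nu\big)\,m(dx)$, which is
the claim.

\medskip\noindent
\emph{Step 2: $\nu(dy)=g(y)\,dy$.}
Take $F(x,y)=\psi(y)A(x)e_i+x_i\,\Gamma\nabla\psi(y)$. Then
\[
 \frac{\dv_x(\rho F)}{2\rho}
 =\psi\,b_i+\tfrac12x_i\,\Gamma\nabla\psi\cdot\nabla\log\rho
   +\tfrac12(\Gamma\nabla\psi)_i,
 \qquad
 F\cdot\n=\psi\,(A\n)_i+x_i\,\Gamma\nabla\psi\cdot\n .
\]
So the product rule and \eqref{sde} give, under $\Q$,
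\begin{align*}
 X^i_1\psi(K'_1)-X^i_0\psi(K'_0)
 &=\int_0^1\psi(K'_s)\,\sigma(X_s)e_i\cdot dW_s+\tfrac12J'\\
 &\quad+\int_0^1\Big((K'_s-\xi)_i\,\psi(K'_s)
      -\tfrac12(\Gamma\nabla\psi)_i(K'_s)\Big)ds .
\end{align*}
The left side has mean zero by (ii), and the stochastic integral has mean
zero because its integrand is bounded. The terms containing $J'$ and
$\xi_i$ have means of order $\eps$, the former by Lemma \ref{L:mean}. Take
expectations, use (ii), and let $\eps\to0$. We obtain Stein's identity
\[
 \int_{\R^d}\big(2y\,\psi(y)-\Gamma\nabla\psi(y)\big)\,\nu(dy)=0 .
\]
For $\psi=\chi/g$ with $\chi\in C_c^\infty(\R^d)$, the integrand equals
$-\Gamma\nabla\chi/g$. Hence the measure $g^{-1}\nu$ has zero
distributional gradient, so $\nu(dy)=g(y)\,dy$. Together with Step 1,
this shows that $\mu=\pi$.
\end{proof}

\begin{thebibliography}{BBCH}
\small

\bibitem[BBE]{BBE} S. Banerjee, A. Budhiraja and B. Estevez, The inert
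drift Atlas model. arXiv:2202.05893.

\bibitem[BBD]{BBD} S. Banerjee, K. Burdzy and M. Duarte, Gravitation
versus Brownian motion. arXiv:1510.02328.

\bibitem[BBCH]{BBCH} R. F. Bass, K. Burdzy, Z.-Q. Chen and M. Hairer,
Stationary distributions for diffusions with inert drift. \emph{Probab.
Theory Related Fields} 146 (2010), 1--47; arXiv:0804.2029.

\bibitem[BH]{BH} R. F. Bass and P. Hsu, Some potential theory for
reflecting Brownian motion in H\"older and Lipschitz domains. \emph{Ann.
Probab.} 19 (1991), 486--508.

\bibitem[BG]{BG} M. Bena\"im and C.-E. Gauthier, Self-repelling diffusions
on a Riemannian manifold. arXiv:1505.05664.

\bibitem[BR]{BR} V. I. Bogachev and M. R\"ockner, Regularity of invariant
measures on finite and infinite dimensional spaces and applications.
\emph{J. Funct. Anal.} 133 (1995), 168--223.

\bibitem[BHP]{BHP} K. Burdzy, R. Ho{\l}yst and {\L}. Pruski, Brownian
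motion with inert drift, but without flux: a model. \emph{Physica A} 384
(2007), 278--284.

\bibitem[BKS]{BKS} K. Burdzy, T. Kulczycki and R. L. Schilling, Stationary
distributions for jump processes with inert drift. arXiv:1009.2347.

\bibitem[BW]{BW} K. Burdzy and D. White, Markov processes with
product-form stationary distribution. \emph{Electron. Commun. Probab.} 13
(2008), 614--627.

\bibitem[C]{C} Z.-Q. Chen, On reflecting diffusion processes and Skorokhod
decompositions. \emph{Probab. Theory Related Fields} 94 (1993), 281--315.

\bibitem[DV]{DV} M. D. Donsker and S. R. S. Varadhan, Asymptotic
evaluation of certain Markov process expectations for large time, I.
\emph{Comm. Pure Appl. Math.} 28 (1975), 1--47.

\bibitem[F]{F} P. J. Fitzsimmons, Absolute continuity of symmetric
diffusions. \emph{Ann. Probab.} 25 (1997), 230--258.

\bibitem[FFL]{FFL} J. Fritz, T. Funaki and J. L. Lebowitz, Stationary
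states of random Hamiltonian systems. \emph{Probab. Theory Related Fields}
99 (1994), 211--236.

\bibitem[FOT]{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet
Forms and Symmetric Markov Processes}. de Gruyter, Berlin, 1994.

\bibitem[FT]{FT} M. Fukushima and M. Tomisaki, Construction and
decomposition of reflecting diffusions on Lipschitz domains with H\"older
cusps. \emph{Probab. Theory Related Fields} 106 (1996), 521--557.

\bibitem[HTV]{HTV} I. Horv\'ath, B. T\'oth and B. Vet\H{o}, Diffusive
limit for self-repelling Brownian polymers in three and more dimensions.
arXiv:0912.5174.

\bibitem[K]{K} F. B. Knight, On the path of an inert object impinged on
one side by a Brownian particle. \emph{Probab. Theory Related Fields} 121
(2001), 577--598.

\bibitem[LS]{LS} J. L. Lebowitz and H. Spohn, A Gallavotti--Cohen-type
symmetry in the large deviation functional for stochastic dynamics.
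\emph{J. Statist. Phys.} 95 (1999), 333--365.

\bibitem[LZ]{LZ} T. J. Lyons and W. Zheng, A crossing estimate for the
canonical process on a Dirichlet space and a tightness result.
\emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem[SV]{SV} D. W. Stroock and S. R. S. Varadhan, Diffusion processes
with boundary conditions. \emph{Comm. Pure Appl. Math.} 24 (1971),
147--225.

\bibitem[W]{W} D. White, Processes with inert drift. \emph{Electron. J.
Probab.} 12 (2007), 1509--1546.

\end{thebibliography}

\end{document}
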